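\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\MCV}{\mathcal{M}_{C,V}(G)}
\newcommand{\oO}{(\varOmega,\alpha)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cHp}{\mathcal{H}_{pp}(T)}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\gh}{\widehat{\gamma}}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Pure point spectrum via exponentials]
{Pure point dynamical and diffraction spectra: \\[1mm]
A short proof via convex hulls and exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


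\begin{abstract}
By a theorem of Baake and Lenz, pure point diffraction and pure point
dynamical spectrum are equivalent for systems of translation bounded
measures on a $\sigma$-compact locally compact Abelian group. A short
proof is given, in the same generality. It needs neither the spectral
theorem, nor almost periodicity, nor the stability of the pure point
subspace under products.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the translation action of a $\sigma$-compact
locally compact Abelian (LCA) group $G$ on a compact space $\varOmega$ of
translation bounded measures. An invariant probability measure $m$ on
$\varOmega$ determines a unitary representation $T$ of $G$ on
$L^2(\varOmega,m)$, and also a diffraction measure $\gh$ on the dual
group $\Gh$. We give an elementary proof of the following result of Baake
and Lenz \cite[Thm.~7]{BL}:
\begin{itemize}
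\item $\gh$ is a pure point measure precisely when the eigenfunctions of
      $T$ are total in $L^2(\varOmega,m)$.
\end{itemize}

\smallskip
The question arose in the theory of quasicrystals, where $\gh$ is what an
experiment records, while $T$ is often easier to analyse. Dworkin
\cite{Dworkin} connected the two. In general, $\gh$ captures only a part
of the spectrum of $T$, as van Enter and Mi\c{e}kisz \cite{EM} observed.
The reason is that $\gh$ only involves the observables
$f_\varphi(\omega)=(\varphi\ast\omega)(0)$, $\varphi\in C_c(G)$, which are
\emph{linear} in $\omega$. The difficulty in the theorem is to pass from
these to all of $L^2(\varOmega,m)$.

Two methods for this are in use; see \cite{BL-survey} for a survey. The
first was applied by Lee, Moody and Solomyak \cite{LMS} to Delone sets of
finite local complexity and was extended to measures in \cite{BL}. There,
Stone's spectral theorem places each $f_\varphi$ in the closed span $\cHp$
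of the eigenfunctions. A truncation of eigenfunctions and two nested
approximations then show that $\cHp\cap C(\varOmega)$ is an algebra, to
which the Stone--Weierstra{\ss} theorem is applied. The second method rests
on the characterisation of $\cHp$ by almost periodicity. It was used by
Gou\'er\'e \cite{Gouere} for point processes and by Lenz
\cite{Lenz-metric} for metrisable groups. Lenz and Strungaru \cite{LS}
derived from it that $\cHp$ is stable under compositions and under
products of bounded functions, and so extended the theorem to a measurable
setting; see also \cite{LM}. One can also quote that $\cHp$ is the
$L^2$-space of the Kronecker factor, compare \cite{EFHN}, but that
statement contains the stability under products.

\smallskip
Our proof requires no structural information on $\cHp$. It rests on two
observations.
\begin{itemize}
\item Since the $f_\varphi$ form a vector space, the functions
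      $\exp(\ii\Real f_\varphi)$ form a multiplicative group. So, it is
      enough to approximate one of them at a time, and no products of
      limits need to be controlled (Lemma~\ref{density}).
\item For $k\in\Gh$, the shortest vector in the closed convex hull of the
      functions $\overline{(k,t)}\,T^t f_\varphi$ lies in the eigenspace
      of $k$. It is automatically bounded, and it is long enough to
      account for the Bragg peak at $k$. This replaces both the spectral
      theorem and the truncation (Lemma~\ref{hull}).
\end{itemize}
The first observation is made in Section~\ref{Criterion}. The setting and
Dworkin's identity follow in Section~\ref{Measure}, the second observation
in Section~\ref{Bragg}, and the theorem in Section~\ref{Main}.
Section~\ref{Further} recovers the supplements on eigenvalues and
continuous eigenfunctions from \cite{BL}. The measures in $\varOmega$ may
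be complex, $m$ need not be ergodic, and $G$ need not be metrisable. No
result of \cite{BL} is assumed.

\smallskip
Let us say where the ingredients come from. Dworkin's identity and the use
of the Stone--Weierstra{\ss} theorem are retained from \cite{BL}. The
shortest vector argument is the classical approach to the mean ergodic
theorem of Birkhoff and Alaoglu \cite{Birkhoff,AB}, and it is known that
Bragg intensities are squared norms of eigenfunctions
\cite{DM,Lenz-Bragg}. The totality of the exponentials is familiar from
probability theory, as the uniqueness theorem for characteristic
functionals. Closest to our use of them is \cite{LS}, where $f_\varphi$ is
composed with compactly supported functions, and the products of such
compositions are then treated by a separate lemma. What we contribute is
the combination of these devices, which we have not seen used for this
theorem.

\section{A density criterion}\label{Criterion}

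This section involves no dynamics. Throughout, locally compact spaces are
Hausdorff, and measures on them are Radon measures, as in \cite{BL}. Let
$\varOmega$ be a compact space with a probability measure $m$. By a
\emph{$\ast$-algebra}, we mean a complex algebra of functions that
contains the constants and is closed under complex conjugation. The
Stone--Weierstra{\ss} theorem says that a $\ast$-algebra in $C(\varOmega)$
which separates points is uniformly dense in $C(\varOmega)$. It is then
also dense in $L^2(\varOmega,m)$; see
\cite[Thm.~4.3.4 and Prop.~6.4.11]{Ped}.

\begin{lemma}\label{density}
  Let\/ $\cA\subset L^\infty(\varOmega,m)$ be a\/ $\ast$-algebra, with
  closure\/ $\cH$ in\/ $L^2(\varOmega,m)$. If\/ $\cH$ contains a linear
  subspace\/ $\cV$ of\/ $C(\varOmega)$ that separates points, then\/
  $\cH=L^2(\varOmega,m)$.
\end{lemma}
\begin{proof}
Write $E(f):=\exp(\ii\Real f)$. For $g\in\cA$, the exponential series for
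$E(g)$ has its terms in $\cA$ and converges in $L^\infty(\varOmega,m)$, so
$E(g)\in\cH$. As $|\ee^{\ii a}-\ee^{\ii b}|\le |a-b|$ for real $a,b$, we
have
\begin{equation}\label{lip}
   \|E(f)-E(g)\|_2 \;\le\; \|f-g\|_2 .
\end{equation}
Hence, $E(f)\in\cH$ for all $f\in\cV$.

The linear span of $E(\cV)$ is a $\ast$-algebra in $C(\varOmega)$, because
$E(f)E(f')=E(f+f')$, $\overline{E(f)}=E(-f)$ and $E(0)=1$. It separates
points: for $\omega\ne\omega'$, a suitable $f\in\cV$ can be scaled so that
$f(\omega)-f(\omega')=\pi$, and then $E(f)(\omega)=-E(f)(\omega')\ne 0$.
This span is therefore dense in $L^2(\varOmega,m)$, and it lies in $\cH$.
\end{proof}

\section{Measure dynamical systems and their diffraction}\label{Measure}

We now recall the objects that occur in the theorem. Fix a
$\sigma$-compact LCA group $G$ with Haar measure ${\rm d}t$, and denote the
value of $k\in\Gh$ at $t\in G$ by $(k,t)$. For $\varphi\in C_c(G)$, put
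$\widetilde{\varphi}(t)=\overline{\varphi(-t)}$ and
$\widehat{\varphi}(k)=\int_G\overline{(k,t)}\,\varphi(t)\dd t$. Given $C>0$
and a non-empty, relatively compact open set $V\subset G$, let $\MCV$
consist of all complex measures $\omega$ on $G$ with $|\omega|(t+V)\le C$
for every $t\in G$. It carries the vague topology, and the translations
$\alpha_t\omega=\delta_t\ast\omega$ are homeomorphisms of it.

\begin{definition}
  A\/ {\em translation bounded measure dynamical system}\/ {\rm (TMDS)}
  is a pair\/ $\oO$, where\/ $\varOmega$ is a closed, translation invariant
  subset of some\/ $\MCV$.
\end{definition}

A compact $K\subset G$ is covered by finitely many translates of $V$, so
\begin{equation}\label{bound}
   \sup\,\{|\omega|(K) : \omega\in\MCV\} \;<\; \infty .
\end{equation}
Moreover, $\MCV$ is the set of linear functionals on $C_c(G)$ with
$|\omega(\varphi)|\le C\|\varphi\|_\infty$ whenever $\varphi$ is supported
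in a translate of $V$. It is thus a closed subset of a product of compact
discs, and $\varOmega$ is compact by Tychonoff's theorem.

Let $m$ be an invariant probability measure on $\varOmega$. Then
$T^t h:=h\circ\alpha_{-t}$ defines a unitary representation of $G$ on
$L^2(\varOmega,m)$, where $\langle g,h\rangle=\int\overline{g}\,h\dd m$.
The spaces
\[
   \cH_k \;:=\; \{h\in L^2(\varOmega,m) : T^t h=(k,t)\,h
   \mbox{ for all } t\in G\}, \qquad k\in\Gh,
\]
are mutually orthogonal. The non-zero elements of $\cH_k$ are the
\emph{eigenfunctions} with \emph{eigenvalue} $k$, and $T$ has \emph{pure
point spectrum} if the closed span $\cHp$ of all $\cH_k$ is
$L^2(\varOmega,m)$. The functions
\[
   f_\varphi(\omega) \;:=\; \int_G\varphi(-x)\dd\omega(x),
   \qquad \varphi\in C_c(G),
\]
form a linear subspace $\cV$ of $C(\varOmega)$. It separates points, since
a measure is determined by its values on $C_c(G)$.

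\smallskip
It is convenient to express the autocorrelation through the second moment
of $m$, as is customary for point processes; compare \cite{LM}. For
$\varPhi\in C_c(G\times G)$, set
\[
   M(\varPhi) \;:=\; \int_\varOmega \int_G\int_G \varPhi(x,y)
   \dd\overline{\omega}(x)\dd\omega(y)\dd m(\omega).
\]
The inner double integral is continuous in $\omega$. This is clear for
$\varPhi(x,y)=\varphi(x)\psi(y)$. It follows in general from \eqref{bound},
as $\varPhi$ is a uniform limit of sums of such products with supports in
one compact set. By \eqref{bound} again, $M$ is a measure on $G\times G$.
Since $m$ is invariant, $M$ is invariant under $(x,y)\mapsto(x+u,y+u)$ for
each $u\in G$.

Fix $\sigma\in C_c(G)$ with $\int_G\sigma(t)\dd t=1$. The
\emph{autocorrelation} is the measure $\gamma$ on $G$ given by
\[
   \gamma(\varphi) \;:=\; \int \varphi(y-x)\,\sigma(y)\dd M(x,y).
\]
This is the formula that defines $\gamma_m$ in \cite[Sec.~6]{BL}. Dworkin's
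identity is obtained by the same change of variables as there.

\begin{prop}\label{dworkin}
  For all\/ $\varphi\in C_c(G)$ and\/ $t\in G$, one has\/
  $(\widetilde{\varphi}\ast\varphi\ast\gamma)(t)
   =\langle f_\varphi,T^t f_\varphi\rangle$.
\end{prop}
\begin{proof}
Insert $(\widetilde{\varphi}\ast\varphi)(t+x-y)
=\int_G\overline{\varphi(u-x)}\,\varphi(t+u-y)\dd u$, and shift $(x,y)$ by
$(u,u)$:
\begin{align*}
  (\widetilde{\varphi}\ast\varphi\ast\gamma)(t)
  &= \int_G\int \overline{\varphi(u-x)}\,\varphi(t+u-y)\,\sigma(y)
     \dd M(x,y)\dd u \\
  &= \int_G\int \overline{\varphi(-x)}\,\varphi(t-y)\,\sigma(y+u)
     \dd M(x,y)\dd u \\
  &= \int \overline{\varphi(-x)}\,\varphi(t-y)\dd M(x,y)
   \;=\; \langle f_\varphi,T^t f_\varphi\rangle .
\end{align*}
Fubini's theorem applies, since the integrands are continuous and have
compact support.
\end{proof}

The case $t=0$ shows that $\gamma$ is positive definite. Every positive
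definite measure has a Fourier transform \cite[Thm.~4.5]{BF}. This is the
unique positive measure $\gh$ on $\Gh$ such that, for each
$\varphi\in C_c(G)$, the measure $\rho_\varphi:=|\widehat{\varphi}|^2\,\gh$
is finite and
$(\widetilde{\varphi}\ast\varphi\ast\gamma)(t)=\int(\xi,t)\dd\rho_\varphi(\xi)$
for all $t\in G$. One calls $\gh$ the \emph{diffraction measure}. By
Proposition~\ref{dworkin}, it is characterised by
\begin{equation}\label{link}
   \langle f_\varphi,T^t f_\varphi\rangle
   \;=\; \int_{\Gh}(\xi,t)\dd\rho_\varphi(\xi),
   \qquad \varphi\in C_c(G),\; t\in G,
\end{equation}
and hence does not depend on $\sigma$. Its atoms are the \emph{Bragg
peaks}. A positive measure $\mu$ on $\Gh$ is \emph{pure point} if
$\mu(B)=\sum_{k\in B}\mu(\{k\})$ for all compact sets $B$. By inner
regularity, this then holds for all Borel sets.

\section{Relating Bragg peaks and bounded eigenfunctions}\label{Bragg}

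We keep the notation of Section~\ref{Measure}. The next lemma makes no
assumption on the type of $\gh$.

\begin{lemma}\label{hull}
  For every\/ $\varphi\in C_c(G)$, there are functions\/
  $c_k\in\cH_k\cap L^\infty(\varOmega,m)$, $k\in\Gh$, such that\/
  $\|c_k\|_2^2\ge\rho_\varphi(\{k\})$ and, for all finite\/ $F\subset\Gh$,
  \begin{equation}\label{approx}
     \Big\|f_\varphi-\sum_{k\in F}c_k\Big\|_2^2
     \;\le\; \rho_\varphi(\Gh\setminus F).
  \end{equation}
\end{lemma}
\begin{proof}
Write $f=f_\varphi$ and $\rho=\rho_\varphi$. Fix $k$ and consider the
unitary representation $U^t:=\overline{(k,t)}\,T^t$. Let $\cC$ be the
closed convex hull of $\{U^t f : t\in G\}$ in $L^2(\varOmega,m)$. Like every
non-empty closed convex set in a Hilbert space, $\cC$ has a unique element
of minimal norm, which we call $c_k$. Since $U^t\cC=\cC$, uniqueness gives
$U^t c_k=c_k$, that is, $c_k\in\cH_k$. We claim that each $h\in\cC$
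satisfies
\[
   \|h\|_\infty\le\|f\|_\infty, \qquad
   \langle c_k,h\rangle=\langle c_k,f\rangle, \qquad
   \|h\|_2^2\ge\rho(\{k\}).
\]
All three conditions are preserved under $L^2$-limits, so we may take $h$
to be a finite convex combination $\sum_j p_j U^{t_j}f$. The first
condition is then clear, and the second holds because each $U^{t_j}$ is
unitary and fixes $c_k$. For the third, expanding the square and using
\eqref{link} gives
\[
   \|h\|_2^2 \;=\; \int_{\Gh}\Big|\sum_j p_j\,\overline{(k,t_j)}\,
   (\xi,t_j)\Big|^2\dd\rho(\xi) \;\ge\; \rho(\{k\}),
\]
as the integrand equals $1$ at $\xi=k$.

With $h=c_k$, we see that $c_k$ is bounded and that
$\langle c_k,f\rangle=\|c_k\|_2^2\ge\rho(\{k\})$. The $c_k$ are mutually
orthogonal, and $\|f\|_2^2=\rho(\Gh)$ by \eqref{link}. Therefore,
\[
   \Big\|f-\sum_{k\in F}c_k\Big\|_2^2
   \;=\; \|f\|_2^2-\sum_{k\in F}\|c_k\|_2^2
   \;\le\; \rho(\Gh)-\rho(F). \qedhere
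\]
\end{proof}

\section{The main result}\label{Main}

It remains to put the two lemmas together.

\begin{theorem}[Baake and Lenz]\label{main}
  For a\/ {\rm TMDS} $\oO$ over a\/ $\sigma$-compact\/ {\rm LCA} group and
  any invariant probability measure\/ $m$ on\/ $\varOmega$, the following
  two properties are equivalent.
  \begin{itemize}
  \item[\rm (a)] $\gh$ is a pure point measure.
  \item[\rm (b)] $T$ has pure point spectrum.
  \end{itemize}
\end{theorem}
\begin{proof}
(a) $\Longrightarrow$ (b). Let $\cA$ be the set of finite linear
combinations of bounded eigenfunctions. This is a $\ast$-algebra, because
each $T^t$ respects constants, products and complex conjugation. By (a),
each $\rho_\varphi$ is a finite pure point measure, so the right hand side
of \eqref{approx} can be made arbitrarily small. Thus, the $L^2$-closure of
$\cA$ contains $\cV=\{f_\varphi:\varphi\in C_c(G)\}$. By
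Lemma~\ref{density}, it equals $L^2(\varOmega,m)$.

\smallskip
(b) $\Longrightarrow$ (a). Expand $f_\varphi=\sum_k h_k$ with
$h_k\in\cH_k$, where only countably many terms are non-zero. Then
$\langle f_\varphi,T^t f_\varphi\rangle=\sum_k (k,t)\,\|h_k\|_2^2$. A finite
measure $\mu$ on $\Gh$ is determined by the function
$t\mapsto\int(\xi,t)\dd\mu(\xi)$; see \cite[Sec.~1.3.6]{Rudin}. So,
\eqref{link} yields
\[
   |\widehat{\varphi}|^2\,\gh \;=\; \sum_k\|h_k\|_2^2\,\delta_k .
\]
Hence, the restriction of $\gh$ to the open set
$\{\widehat{\varphi}\ne0\}$ is carried by countably many points. These open
sets cover $\Gh$, since $\varphi(t)=(k,t)\,\sigma(t)$ has
$\widehat{\varphi}(k)=1$. Each compact set is covered by finitely many of
them, which proves (a).
\end{proof}

\noindent{\bf Remark.}
The argument is quantitative. For any TMDS, and with $g=\sum_{k\in F}c_k$,
the estimates \eqref{lip} and \eqref{approx} combine to
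\[
   \dist\big(\ee^{\ii\Real f_\varphi},\cHp\big)^2
   \;\le\; \big\|\ee^{\ii\Real f_\varphi}-\ee^{\ii\Real g}\big\|_2^2
   \;\le\; \|f_\varphi-g\|_2^2
   \;\le\; \int_{\Gh\setminus F}|\widehat{\varphi}|^2\dd\gh .
\]
As the functions $\ee^{\ii\Real f_\varphi}$ are total, this line summarises
the implication (a) $\Longrightarrow$ (b).

\section{Eigenvalues and continuous eigenfunctions}\label{Further}

Smaller choices of $\cA$ in Lemma~\ref{density} give the refinements of
\cite[Thm.~9]{BL}, without a further approximation argument.

\begin{coro}
  In the situation of Theorem~$\ref{main}$, assume that\/ $\gh$ is pure
  point.
  \begin{itemize}
  \item[\rm (a)] The Bragg peaks and the eigenvalues of\/ $T$ generate the
     same subgroup of\/ $\Gh$.
  \item[\rm (b)] If each\/ $f_\varphi$ lies in the closed span of the
     continuous eigenfunctions, this closed span is\/ $L^2(\varOmega,m)$.
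     If, in addition, all\/ $\cH_k$ are separable, then\/
     $L^2(\varOmega,m)$ has an orthonormal basis of continuous
     eigenfunctions.
  \end{itemize}
\end{coro}
\begin{proof}
(a) A Bragg peak $k$ is an eigenvalue, because Lemma~\ref{hull} gives
$c_k\ne0$ once $\widehat{\varphi}(k)\ne0$. Conversely, let $\varGamma$ be
the group generated by the Bragg peaks. The bounded eigenfunctions with
eigenvalues in $\varGamma$ span a $\ast$-algebra. Its closure contains
$\cV$, as the sets $F$ in \eqref{approx} can be taken to consist of Bragg
peaks. By Lemma~\ref{density}, it is dense, so that $\cH_k=\{0\}$ for
$k\notin\varGamma$.

(b) The continuous eigenfunctions span a $\ast$-algebra, which is dense by
Lemma~\ref{density}. Its orthogonal projection to $\cH_k$ consists of
continuous functions and is dense in $\cH_k$. In the separable case, apply
the Gram--Schmidt procedure to a countable dense subset of this
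projection, for each $k$.
\end{proof}

\end{document}
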